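\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand\ep{\epsilon}
\newcommand\MSb{\overline{\rm MS}}
\newcommand\Gee{\Gamma_{\!e/e}}
\newcommand\Dee{D_{\!e/e}}
\newcommand\aeff{a_{\rm eff}}
\newcommand\haeff{\hat a_{\rm eff}}
\newcommand\Li{{\rm Li}}
\newcommand\lN{\ell_N}
\newcommand\lb{\ell_\beta}
\newcommand\lz{\ell_z}
\newcommand\blz{\bar\ell_z}
\newcommand\ord{{\cal O}}
\newcommand\piece[1]{\medskip\noindent$\blacklozenge$ {\bf #1}\par\nopagebreak\noindent}

\title{Initial conditions for electron structure and fragmentation
functions beyond the NNLO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The initial conditions for the QED evolution of the electron structure
and fragmentation functions are presently known up to $\ord(\alpha^2)$.
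We compute at $\ord(\alpha^3)$ all of their terms which are singular at
$z\to 1$, namely the coefficients of all plus distributions and of
$\delta(1-z)$, with electron loops fully included. In Mellin space the
result is the exponential of a quadratic polynomial in $\log N$, whose
leading coefficient is simply $-1/\pi$ times the on-shell coupling. We
also obtain, exactly in $z$ and to all orders in $\alpha$, the
contribution of the graphs with one dressed photon. This gives the
complete $\ord(\alpha^3)$ term quadratic in the number of leptons, and
an independent test of the first computation.
\end{abstract}

\section{Introduction\label{sec:intro}}
Predictions for high-energy $e^+e^-$ collisions contain large logarithms
of the electron mass $m$. Collinear factorisation assigns them to Parton
Distribution Functions (PDFs, or structure functions) and to
fragmentation functions (FFs), and resums them by evolution. The evolution
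starts from initial conditions at a scale of order $m$, which in QED can
be computed order by order.

Frixione~\cite{Frixione} has given these initial conditions at the
next-to-leading order (NLO), for electrons and photons. The electron PDFs
are known up to the NNLO from refs.~\cite{BDN,ABDS}, whose results have
been confirmed and extended in refs.~\cite{Stahlhofen,SS}. The NNLO FFs
are the abelian limit of the heavy-quark ones~\cite{MM}. Recently,
Frixione and Sch\"onwald~\cite{FS} have studied the NNLO evolution, with
emphasis on the region $z\to 1$ where the electron PDF is peaked. As they
remark, its explicit form in that region is known only up to the NNLO.

In this paper we go one order further. We determine all of the terms of
the N$^3$LO electron PDF and FF which are not integrable functions at
$z=1$. In addition, we find the exact $z$ dependence of the graphs with
one dressed photon, at any order. We do not compute the remaining
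integrable terms at the N$^3$LO, nor the channels that involve photons.

Our approach owes much to earlier work. The large-$z$ exponentiation of
heavy-quark FFs, and their relation to the corresponding PDFs, have been
established in refs.~\cite{CC,Gardi,Neubert} without heavy-quark loops;
the NNLO effects of such loops are included in ref.~\cite{MRUZ}. The link
between FFs and the ratio of massive to massless form factors has been
pointed out in ref.~\cite{MitovMoch}. Massive loops, which are the only
ones present in QED, generate an extra logarithm in that
ratio~\cite{BM,HPPS,SSS}. We deal with it by comparing physical cross
sections, in the spirit of ref.~\cite{Frixione}, so that no rapidity
regulator is needed. The three-loop form factors are taken from the
literature~\cite{FLSS,Baikov,GGHIS}. What we supply is the real radiation,
for which we use dispersive and Mellin techniques similar to those of
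refs.~\cite{KKKS,CG,BrisMateu}, and the combination of the two.

The notation is set up in sect.~\ref{sec:not}, and the large-$z$ limit is
discussed in general in sect.~\ref{sec:gen}. The singular N$^3$LO terms of
the PDF are computed in sect.~\ref{sec:xsec}, and the results valid for any
$z$ in sect.~\ref{sec:coll}. Section~\ref{sec:FF} deals with the FF, and
sect.~\ref{sec:concl} contains our conclusions. The longer integrals are
worked out in two appendices.

\section{Couplings and notation\label{sec:not}}
We work in $4-2\ep$ dimensions, with $n$ leptons of unit charge and equal
pole mass $m$. The case of interest is $n=1$, but a generic $n$ keeps track
of closed fermion lines. PDFs and FFs are unpolarised and defined in
$\MSb$. We write
\begin{equation}
\Gee(z)=\sum_k\left(\frac{\alpha}{2\pi}\right)^k\Gee^{[k]}(z)\,,
\qquad
\Gamma_N=\int_0^1 dz\,z^{N-1}\,\Gee(z)\,,
\end{equation}
and likewise for the FF $\Dee$. Unless otherwise stated, all scales are
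set to $\mu=m$. We need both the $\MSb$ coupling $\alpha=\alpha(m)$ and the
on-shell one $\alpha_0$, related by~\cite{Broadhurst}
\begin{equation}
a\equiv\frac{\alpha}{\pi}\,,\qquad
a_0\equiv\frac{\alpha_0}{\pi}=a-\frac{15}{16}\,n\,a^3+\ord(a^4)\,.
\label{dec}
\end{equation}
With $s$ the squared c.m.~energy, we define
\begin{equation}
\lN=\log N+\gamma_{\rm E}\,,\qquad L=\log\frac{s}{m^2}\,,\qquad
X=L-2\lN\,,\qquad g(u)=e^{\gamma_{\rm E}u}\,\Gamma(1+u)\,.
\end{equation}
Apart from zeta values and $l_2=\log 2$, two constants will appear:
\begin{align}
B_4&=16\,\Li_4(\tfrac12)-\tfrac{13}{2}\zeta_4-4\zeta_2l_2^2
+\tfrac23 l_2^4=-1.762800\ldots\,,\\
B_5&=32\,\Li_5(\tfrac12)+49\zeta_4l_2+\tfrac83\zeta_2l_2^3
-\tfrac{4}{15}l_2^5=54.447216\ldots\,.
\end{align}

The full photon propagator at spacelike momentum, $k^2=-t$, defines an
effective coupling and a spectral density $\rho$:
\begin{align}
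\aeff(t)&=a_0\left[1+t\int d\lambda^2\,
\frac{\rho(\lambda^2)}{\lambda^2+t}\right],
\label{aeff}\\
\lambda^2\rho(\lambda^2)&=\frac{na_0}{3}R_0+\frac{na_0^2}{3}R_1
+\frac{n^2a_0^2}{9}R_2+\ord(a_0^3)\,.
\label{rho}
\end{align}
The $R_i$ vanish for $\lambda<2m$. In terms of $x=m^2/\lambda^2$,
$\beta=\sqrt{1-4x}$, $\xi=(1-\beta)/(1+\beta)$ and $\lb=-\log\xi$, they are
\begin{align}
R_0&=\beta(1+2x)\,,\qquad
R_2=2R_0\left(R_0\,\lb-\tfrac53-4x\right),
\label{R02}\\
R_1&=2(1-4x^2)\,\Phi-2R_0\,G+(3-2x-7x^2)\,\lb+\tfrac34\beta(1+6x)\,,
\label{R1}
\end{align}
where
\begin{equation}
\Phi=2\Li_2(\xi)+\Li_2(\xi^2)-\lb\log\left[(1-\xi)^2(1+\xi)\right],
\qquad G=\log(1-4x)-\tfrac32\log x\,.
\end{equation}
Here $R_1$ is the K\"all\'en--Sabry function~\cite{KS}, and $R_2$ comes from
the discontinuity of the square of the one-loop vacuum polarisation.

Quantities of the massless theory carry a hat. The massless effective
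coupling is needed for $\ep\ne 0$. From the two-loop photon self-energy
(see e.g.~ref.~\cite{Grozin}),
\begin{equation}
\frac{1}{\haeff(t)}=\frac1a
+\frac{n}{3\ep}\left[\phi_1\Big(\frac{\mu^2}{t}\Big)^{\ep}-1\right]
+\frac{na}{8\ep}\left[\phi_2\Big(\frac{\mu^2}{t}\Big)^{2\ep}-1\right]
+\ord(a^2)\,,
\label{haeff}
\end{equation}
where, with $c_\ep=g(\ep)g(-\ep)^2/g(-2\ep)$,
\begin{align}
\phi_1&=c_\ep\,\frac{1-\ep}{(1-2\ep)(1-2\ep/3)}\,,\\
\phi_2&=c_\ep^2\Big[1+\left(\tfrac{55}{6}-8\zeta_3\right)\ep
+\left(\tfrac{1711}{36}-\tfrac{76}{3}\zeta_3-12\zeta_4\right)\ep^2
\nonumber\\*&\qquad
+\left(\tfrac{42727}{216}-\tfrac{746}{9}\zeta_3-38\zeta_4
-56\zeta_5\right)\ep^3+\ord(\ep^4)\Big]\,.
\end{align}

\section{Initial conditions at large $z$: generalities\label{sec:gen}}
The plus distributions and the $\delta(1-z)$ term of $\Gee$ are in
one-to-one correspondence with the terms of $\Gamma_N$ that do not vanish
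for $N\to\infty$. To find them we consider
\begin{equation}
e^+(p_1)+e^-(p_2)\;\longrightarrow\;V+S\,,
\label{proc}
\end{equation}
where $V$ is a vector boson of squared mass $zs$, and $S$ is any set of
photons and pairs, with total energy $E_S$. We keep only the graphs in
which $V$ couples to the incoming line. This is the complete set for a
current that changes lepton flavour, and so it factorises by itself.
Let $\sigma_N$ be the moments in $z$ of the cross section, normalised to
the Born. The symbol $\simeq$ denotes equality, order by order in $\alpha$,
up to terms that vanish when first $m^2/s\to 0$ and then $N\to\infty$.
In this limit $z^{N-1}$ can be replaced by $\exp(-2NE_S/\sqrt s)$.

We rely on two standard factorisation properties, which we use without
rederiving them.
\begin{itemize}
\item {\em F.1: Collinear factorisation}~\cite{Frixione,CSS,Stahlhofen}.
Up to powers of $m^2/s$, the massive cross section is the convolution of
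two PDFs with the $\MSb$-subtracted massless one. Since off-diagonal
channels are suppressed by powers of $1/N$,
\begin{equation}
\sigma_N\simeq\Gamma_N^2\,\hat\sigma_N\,.
\label{fact}
\end{equation}
\item {\em F.2: Soft factorisation}~\cite{YFS,CSS,Sterman}. At the leading
power in $E_S/\sqrt s$, the amplitude for eq.~(\ref{proc}) is the exact
elastic amplitude times $\langle S|{\cal U}|0\rangle/\langle 0|{\cal U}|0\rangle$.
Here ${\cal U}$ is the evolution operator of QED in the presence of the
classical current
\begin{equation}
J^\mu(k)=\frac{p_1^\mu}{p_1\!\cdot\! k}-\frac{p_2^\mu}{p_2\!\cdot\! k}\,.
\end{equation}
\end{itemize}
Note that the soft approximation behind {\em F.2} is also valid for pairs
emitted close to a beam. Let $k$ have transverse mass $m_T\gtrsim m$ and
energy $\lesssim\sqrt s/N$, and let $l$ be an energetic collinear momentum
with $l_T\sim m$. Then $l\cdot k\gtrsim Nm_T^2$, while the neglected terms
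$k^2$ and $l_T\cdot k_T$ are at most of order $m_T^2$.

At high energy the elastic amplitude is the Born one times the Dirac form
factor $F$. The weight $\exp(-2NE_S/\sqrt s)$ is a product over the
particles in $S$, and $J$ is a $c$-number. The linked-cluster theorem thus
gives
\begin{equation}
\sigma_N\simeq|F|^2\,e^{W}\,,
\label{expo}
\end{equation}
with $W$ the weighted sum of the connected cut graphs that have insertions
of $J$ on both sides of the cut. Graphs with an odd number of insertions
vanish by charge conjugation. Those with four or more need a light-by-light
subgraph, and are of $\ord(\alpha^4)$. Up to $\ord(\alpha^3)$, therefore,
{\em $W$ is given by one cut dressed photon}.

The same reasoning applies to the unsubtracted massless cross section.
The logarithm of the $\MSb$ counterterm consists of poles only, and so
eqs.~(\ref{fact}) and~(\ref{expo}) imply
\begin{equation}
2\log\Gamma_N\simeq\log|F|^2+W-
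\Big\{\log|\hat F|^2+\hat W\Big\}_{\ep^0}\,,
\label{master}
\end{equation}
where $\{\ldots\}_{\ep^0}$ is the coefficient of $\ep^0$ at fixed $a$.

\section{N$^3$LO initial condition through cross section
computations\label{sec:xsec}}

\subsection{Kinematics}
In the c.m.~frame the beams have rapidities $\pm Y$, with $Y\simeq L/2$.
Let the cut photon have mass $\lambda$, rapidity $\eta$, and
$m_T^2=k_T^2+\lambda^2$. Then $p_{1,2}\cdot k=m\,m_T\cosh(Y\mp\eta)$, and
\begin{equation}
-J^2=\frac{4\,w(\eta)}{m_T^2}\,,\qquad
w(\eta)=\frac14\big[\tanh(Y-\eta)+\tanh(Y+\eta)\big]^2\,.
\end{equation}
By including the one-body phase space and the spectral density we obtain
\begin{equation}
W=\frac{a_0\,\mu^{2\ep}}{g(-\ep)}\int\! d\lambda^2
\left[\delta(\lambda^2)+\rho(\lambda^2)\right]
\int\!\frac{dk_T^2}{k_T^{2\ep}\,m_T^2}\int\! d\eta\,w(\eta)\,
e^{-2Nm_T\cosh\eta/\sqrt s}\,.
\label{W}
\end{equation}
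We call $W_\gamma$ and $W_\rho$ the contributions of the two terms in the
square brackets.

\subsection{Real and virtual contributions}

\piece{Photon pole}
For $\lambda=0$ the $k_T$ integral is a Gamma function, and up to
$\ord(\ep)$
\begin{equation}
W_\gamma=-a_0\int d\eta\,w(\eta)
\left[\frac1\ep+2\lN-L+2\log(2\cosh\eta)\right].
\end{equation}
For large $Y$ one has $w=(1+e^{-2v})^{-2}$, with $v=Y-|\eta|$. By using
\begin{equation*}
\int dv\,\big(w-\Theta(v)\big)=-\frac12\,,\quad
\int dv\,v\,\big(w-\Theta(v)\big)=-\frac{\zeta_2}{4}\,,\quad
\int_0^\infty\! d\eta\,\log(1+e^{-2\eta})=\frac{\zeta_2}{4}\,,
\end{equation*}
we find $\int d\eta\,w\simeq L-1$ and
$\int d\eta\,w\log(2\cosh\eta)\simeq L^2/4-L/2+\zeta_2$. Hence
\begin{equation}
W_\gamma\simeq-\frac{a_0}{\ep}(L-1)
+a_0\left[\frac{X^2}{2}-2\lN^2+2\lN-2\zeta_2\right].
\label{Wgam}
\end{equation}
There are no higher-order corrections to this equation, since $a_0$ is the
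exact residue of the photon pole.

\piece{Continuum}
This term is finite, and we set $\ep=0$. Since
$0\le 1-w\le 4e^{-2(Y-|\eta|)}$, replacing $w$ by one causes an error of
order $N^{-2}\int d\lambda^2|\rho|\,m^2/\lambda^2$, which vanishes for
$N\to\infty$. The rapidity integral is then
\begin{equation}
2K_0\!\left(\frac{2Nm_T}{\sqrt s}\right)=
\int_{{\rm Re}\,u>0}\frac{du}{2\pi i}\,\Gamma(u)^2
\left(\frac{s}{N^2m_T^2}\right)^u.
\label{K0}
\end{equation}
We integrate over $m_T^2>\lambda^2$ and over $\lambda^2$, and move the
contour to the left. The poles with ${\rm Re}\,u<0$ give powers of $m^2/s$,
and we are left with
\begin{equation}
W_\rho\simeq\mathop{\rm Res}_{u=0}\;\frac{e^{uX}g(u)^2}{u^3}
\left[\frac{na_0^2}{3}\tilde R_0+\frac{na_0^3}{3}\tilde R_1
+\frac{n^2a_0^3}{9}\tilde R_2\right],\qquad
\tilde R_i(u)=\int_0^{1/4}\!dx\,x^{u-1}R_i\,.
\label{Wres}
\end{equation}
The $\tilde R_i$ are computed in appendix~\ref{app:mellin}. They lead to
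\begin{align}
W_\rho&\simeq\frac{na_0^2}{3}\left[\frac{X^3}{6}-\frac56X^2+\frac{28}{9}X
-\frac{164}{27}+\frac43\zeta_3\right]
\nonumber\\*&
+\frac{na_0^3}{3}\left[\frac{X^3}{8}
+\Big(\frac32\zeta_3-\frac{5}{16}\Big)X^2+r_1X+r_2\right]
\nonumber\\*&
+\frac{n^2a_0^3}{9}\bigg[\frac{X^4}{12}-\frac59X^3+\frac{25}{18}X^2
+\Big(\frac83\zeta_3-\frac{203}{54}\Big)X
+\frac{2161}{324}-\frac{40}{9}\zeta_3-6\zeta_4\bigg],
\label{Wrho}
\end{align}
with
\begin{align}
r_1&=-\tfrac{37}{16}+\tfrac{25}{8}\zeta_3-6\zeta_4+B_4\,,
\label{r1}\\
r_2&=\tfrac{431}{32}-\tfrac{73}{16}\zeta_3-\tfrac{39}{4}\zeta_4
-\tfrac{143}{4}\zeta_5-\tfrac18B_4+B_5\,.
\label{r2}
\end{align}

\piece{Massless real emission}
Now $w=1$ exactly. The expansion of eq.~(\ref{haeff}) in $a$ is a sum of
powers $(\mu^2/t)^{j\ep}$, each of which has the spectral density
$\mu^{2j\ep}(\lambda^2)^{-1-j\ep}/[\Gamma(-j\ep)\Gamma(1+j\ep)]$.
In eq.~(\ref{W}) the $\lambda^2$ integral at fixed $m_T$ is then a Beta
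function, and the $m_T$ integral is the inverse of eq.~(\ref{K0}). One
thus obtains $\hat W$ from $\haeff$ by the replacement
\begin{equation}
\Big(\frac{\mu^2}{t}\Big)^{j\ep}\;\longrightarrow\;
\frac{e^{-(j+1)\ep X}}{(j+1)^2\ep^2}\,\frac{g(-(j+1)\ep)}{g(j\ep)}\,.
\end{equation}
The finite part, which is the abelian limit of the threshold soft function
of QCD~\cite{LMSZ}, reads
\begin{align}
\{\hat W\}_{\ep^0}&=\frac a2\left(X^2+\zeta_2\right)
+\frac{na^2}{3}\left[\frac{X^3}{6}-\frac56X^2+\frac{14}{9}X
-\frac{41}{27}-\frac{5}{12}\zeta_2+\frac{\zeta_3}{6}\right]
\nonumber\\&
+na^3\bigg[\frac{X^3}{24}+\Big(\frac{\zeta_3}{2}-\frac{55}{96}\Big)X^2
+\Big(\frac{1711}{864}-\frac{19}{18}\zeta_3-\frac{\zeta_4}{2}\Big)X
\nonumber\\*&\qquad\quad
-\frac{42727}{15552}-\frac{55}{288}\zeta_2+\frac{355}{324}\zeta_3
+\frac{19}{36}\zeta_4+\frac{\zeta_2\zeta_3}{6}+\frac79\zeta_5\bigg]
\nonumber\\&
+\frac{n^2a^3}{9}\bigg[\frac{X^4}{12}-\frac59X^3+\frac{25}{18}X^2
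-\Big(\frac{116}{81}+2\zeta_3\Big)X
\nonumber\\*&\qquad\quad
-\frac{16}{729}-\frac{\zeta_2}{18}+\frac{55}{27}\zeta_3
+\frac{13}{12}\zeta_4\bigg].
\label{What}
\end{align}

\piece{Virtual corrections}
With $L_-=L-i\pi$, we define finite form factors by
\begin{equation}
\log F=\frac{a_0}{2\ep}(L_--1)+\log F^f\,,\qquad
\log\hat F^f=\{\log\hat F\}_{\ep^0}\,.
\end{equation}
The pole cancels that of eq.~(\ref{Wgam}) in eq.~(\ref{master}). At high
energy and at each order, $F^f$ and $\hat F^f$ are polynomials in $L_-$ with
real coefficients. We shall need only their constant terms, which we
write as $1+\sum f_ka_0^k$ and $1+\sum\hat f_k(a/4)^k$ respectively. They
follow from the QCD results by setting $C_F=T_F=1$ and $C_A=0$. In the
massive case, with $n$ heavy flavours and no light
ones~\cite{Bernreuther,FLSS},
\begin{align}
f_1&=-1+\tfrac12\zeta_2\,,\nonumber\\*
f_2&=\tfrac{15}{8}+\tfrac{43}{16}\zeta_2-3\zeta_2l_2-\tfrac94\zeta_3
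-\tfrac{59}{40}\zeta_2^2+n\left(\tfrac{383}{108}-\tfrac14\zeta_2\right),
\nonumber\\*
f_3&=4.7318-3.2872\,n-1.54208\,n^2\,.
\label{fk}
\end{align}
The last line is read from eqs.~(8) and~(13) of ref.~\cite{FLSS}; analytic
high-energy expansions have been obtained in refs.~\cite{BQ,BG}. In the
massless case~\cite{Baikov,GGHIS},
\begin{align}
\hat f_1&=-8+\zeta_2\,,\nonumber\\*
\hat f_2&=\tfrac{255}{8}+21\zeta_2-30\zeta_3-\tfrac{83}{10}\zeta_2^2
+2n\left(\tfrac{4085}{324}+\tfrac{23}{9}\zeta_2+\tfrac29\zeta_3\right),
\nonumber\\*
\hat f_3&=-\tfrac{2539}{12}-\tfrac{6451}{24}\zeta_2-470\zeta_3
-\tfrac{413}{5}\zeta_2^2+250\zeta_2\zeta_3+664\zeta_5+16\zeta_3^2
+\tfrac{37729}{630}\zeta_2^3
\nonumber\\*&\quad
+2n\left(\tfrac{41077}{972}-\tfrac{31729}{324}\zeta_2
+\tfrac{13184}{81}\zeta_3-\tfrac{331}{27}\zeta_2^2
-\tfrac{38}{9}\zeta_2\zeta_3-\tfrac{416}{9}\zeta_5\right)
\nonumber\\*&\quad
-4n^2\left(\tfrac{190931}{13122}+\tfrac{824}{81}\zeta_2
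+\tfrac{416}{243}\zeta_3+\tfrac{188}{135}\zeta_2^2\right).
\label{hfk}
\end{align}
We define $\Delta(L_-)=\log F^f-\log\hat F^f$. Equations~(\ref{dec}),
(\ref{fk}) and~(\ref{hfk}) give
\begin{align}
\Delta(0)&=a\left(1+\tfrac14\zeta_2\right)
+a^2\Big[\tfrac{177}{128}+\tfrac{11}{8}\zeta_2-3\zeta_2l_2
-\tfrac38\zeta_3-\tfrac{21}{8}\zeta_4
+n\left(\tfrac{5107}{2592}-\tfrac{41}{72}\zeta_2
-\tfrac{1}{36}\zeta_3\right)\Big]
\nonumber\\*&\quad
+a^3\left[f_3-0.60145-2.27434\,n+2.319377\,n^2\right].
\label{Delta0}
\end{align}

\subsection{Final result\label{sec:final}}
Equation~(\ref{master}) now takes the form
\begin{align}
2\log\Gamma_N+2a_0\left(\lN^2-\lN+\zeta_2\right)&\simeq
2\,{\rm Re}\,\Delta(L_-)+\Omega(X)\,,
\label{split}\\*
\Omega(X)&=\tfrac12a_0X^2+W_\rho-\{\hat W\}_{\ep^0}\,.
\end{align}
The l.h.s.~of eq.~(\ref{split}) does not depend on $L$. By differentiating
at fixed $N$ we get $\Omega'(X)=-2\,{\rm Re}\,\Delta'(L_-)$. Since $X$ and
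$L$ are independent variables, both sides equal a constant $\kappa$. This
is the argument used for the collinear anomaly~\cite{BN}. As $\Delta$ is a
real polynomial, it follows that
\begin{equation}
\Omega(X)=\Omega(0)+\kappa X\,,\qquad
\Delta(L_-)=\Delta(0)-\tfrac12\kappa L_-\,.
\label{linear}
\end{equation}
From eqs.~(\ref{Wrho}) and~(\ref{What}),
\begin{equation}
\Omega(0)=-\tfrac12\zeta_2\,a
+na^2\left(-\tfrac{41}{27}+\tfrac{5}{36}\zeta_2+\tfrac{7}{18}\zeta_3\right)
+a^3\left(5.04686\,n-0.963831\,n^2\right).
\end{equation}
By setting $h=\Delta(0)+\Omega(0)/2-\zeta_2a_0\equiv\sum h_ka^k$ we arrive
at our main result:
\begin{equation}
\boxed{\;\Gamma_N\simeq\exp\Big[-a_0\left(\lN^2-\lN\right)
-\kappa\,\lN+h\Big]\;}
\label{main}
\end{equation}
where, up to $\ord(a^3)$,
\begin{align}
\kappa&=\tfrac{14}{27}\,na^2
+na^3\left(-\tfrac{2377}{864}+\tfrac{151}{72}\zeta_3-\tfrac32\zeta_4
+\tfrac13B_4\right)
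+n^2a^3\left(-\tfrac{377}{1458}+\tfrac{14}{27}\zeta_3\right),
\label{kappa}\\
h_1&=1-\zeta_2\,,\\
h_2&=\tfrac{177}{128}+\tfrac{11}{8}\zeta_2-3\zeta_2l_2-\tfrac38\zeta_3
-\tfrac{21}{8}\zeta_4
+n\left(\tfrac{3139}{2592}-\tfrac12\zeta_2+\tfrac16\zeta_3\right),
\label{h2}\\
h_3&=f_3-0.60145+1.79122\,n+1.837461\,n^2
\nonumber\\*
&=4.1303-1.4960\,n+0.29538\,n^2\,.
\label{h3}
\end{align}
The precision of $h_3$ is limited only by the digits of $f_3$ in
eq.~(\ref{fk}).

In deriving the form of eq.~(\ref{main}), we used the restriction to
$\ord(\alpha^3)$ only to discard light-by-light graphs. That form thus holds
to all orders for the graphs whose closed fermion lines all lie inside
photon self-energies. We make no claim about the other graphs, which first
appear at $\ord(\alpha^4)$.

To return to $z$ space we use the correspondence, valid up to integrable
functions,
\begin{equation}
e^{-\nu\lN}\;\longleftrightarrow\;\frac{1}{g(\nu)}
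\bigg[\delta(1-z)+\sum_{j\ge0}\frac{\nu^{j+1}}{j!}\,{\cal D}_j\bigg],
\qquad {\cal D}_j=\left(\frac{\log^j(1-z)}{1-z}\right)_+,
\end{equation}
and differentiate it at $\nu=0$. The third-order term of eq.~(\ref{main})
becomes
\begin{equation}
\Gee^{[3]}(z)=\sum_{j=0}^5d_j\,{\cal D}_j+d_\delta\,\delta(1-z)
+\mbox{terms integrable at $z=1$}\,,
\label{zspace}
\end{equation}
with
\begin{align}
d_5&=-8\,,\qquad d_4=-20\,,\qquad d_3=64\zeta_2\,,\qquad
d_2=20+96\zeta_2-160\zeta_3-\tfrac{112}{9}\,n\,,
\nonumber\\
d_1&=-\tfrac{177}{8}-14\zeta_2+48\zeta_2l_2-154\zeta_3+82\zeta_4
+n\left(-\tfrac{2053}{162}+8\zeta_2-\tfrac83\zeta_3\right),
\nonumber\\
d_0&=-\tfrac{241}{16}-23\zeta_2+24\zeta_2l_2+3\zeta_3+41\zeta_4
+128\zeta_2\zeta_3-192\zeta_5
\nonumber\\*&\quad
+n\left(-\tfrac{1624}{81}+\tfrac{332}{27}\zeta_2+\tfrac{139}{9}\zeta_3
-12\zeta_4+\tfrac83B_4\right)
+n^2\left(-\tfrac{1508}{729}+\tfrac{112}{27}\zeta_3\right),
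\nonumber\\
d_\delta&=8.557-22.743\,n+2.3630\,n^2\,.
\label{dj}
\end{align}
For $n=1$ one has $d_0=80.426$ and $d_\delta=-11.822(1)$. The result at a
scale $\mu\ne m$ is obtained by adding
$\int_{m^2}^{\mu^2}d\log\bar\mu^2\,(B-A\,\lN)$ to the exponent in
eq.~(\ref{main}). Here $A$ and $B$ are the coefficients of ${\cal D}_0$ and
$\delta(1-z)$ in the non-singlet splitting kernel, known to three
loops~\cite{MVV}.

The computation can be checked in the following ways.
\begin{itemize}
\item {\em Linearity of $\Omega$.} The $X^4$, $X^3$ and $X^2$ terms do cancel
among eqs.~(\ref{Wgam}), (\ref{Wrho}) and~(\ref{What}). The cancellation of
the $na^3X^2$ term requires the $15/16$ of eq.~(\ref{dec}).
\item {\em Single logarithm of the form factor.} Equation~(\ref{kappa}) has
been obtained from real emission alone. Through eq.~(\ref{linear}) and the
logarithmic terms of $\hat F^f$~\cite{GGHIS}, it predicts that the
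coefficient of $a_0^3L_-$ in $F^f$ is
\begin{equation}
-3.45861+2.87854\,n+1.28439\,n^2\,.
\end{equation}
The direct three-loop computation~\cite{FLSS} gives
$-3.4586+2.8785\,n+1.2844\,n^2$.
\item {\em Lower orders.} At $\ord(a)$, eq.~(\ref{main}) is the large-$N$
limit of the result of ref.~\cite{Frixione}. The $n$ term of $h_2$ is the
heavy-quark-loop constant of ref.~\cite{MM}.
\item {\em The constant.} The $n^2$ term of $h_3$ is recomputed in
sect.~\ref{sec:coll} without using form factors. We have no second
determination of its $n^0$ and $n^1$ terms.
\end{itemize}
As the second item shows, $\kappa$ by itself is implicit in known results.
It is the rapidity anomalous dimension induced by massive loops, which also
enters the large-$N$ limit of the heavy-flavour matching conditions of
QCD~\cite{HPS,Aqq}.

\section{Initial conditions for any $z$ through collinear
factorisation\label{sec:coll}}
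We now consider the graphs in which the parton belongs to the incoming
electron line, and a single dressed photon is attached to that line or to
the Wilson lines of the PDF. This set is gauge invariant, being the
non-singlet term quadratic in the charge of the incoming electron. It
contains the whole of the $n^k$ term of $\Gee^{[k+1]}$, because any other
graph has at most $k-1$ freely summed fermion loops.

\subsection{Kinematics and matrix element}
Let an on-shell electron of momentum $p$ emit a photon of momentum $k$,
with $k^2=\lambda^2$. The parton has momentum $r=p-k$, and
$z=\bar n\cdot r/\bar n\cdot p$ for a light-like vector $\bar n$. We trade
$k_T$ for
\begin{equation}
t=t_0+\frac{k_T^2}{z}\,,\qquad t_0=\frac{(1-z)^2}{z}\,m^2
\qquad\Longrightarrow\qquad m^2-r^2=\frac{z\,(t+\lambda^2)}{1-z}\,.
\label{tdef}
\end{equation}
The emission vertex, Wilson line included, is
${\cal V}^\mu=(\slashed r+m)\gamma^\mu/(r^2-m^2)+\bar n^\mu/\bar n\cdot k$.
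It is conserved when acting on $u(p)$, so the polarisations can be summed
with $-g_{\mu\nu}$:
\begin{equation}
-\frac{{\rm Tr}\big[(\slashed p+m)\overline{\cal V}_\mu
\slashed{\bar n}{\cal V}^\mu\big]}{4\,\bar n\cdot p}
=\frac{4}{t+\lambda^2}+\frac{2(1-z)^2}{z}\,
\frac{(1-\ep)t-2m^2}{(t+\lambda^2)^2}\,.
\label{ME}
\end{equation}
This is to be multiplied by $e^2\,d^{2-2\ep}k_T/[2(2\pi)^{3-2\ep}(1-z)]$,
and integrated over $\lambda^2$ with the weight
$\delta(\lambda^2)+\rho(\lambda^2)$.

\subsection{Determination of the dressed-photon contribution}
By eq.~(\ref{aeff}), the $\lambda^2$ integral turns the two denominators
in eq.~(\ref{ME}) into ${\cal A}(t)=\aeff(t)/t$ and $-{\cal A}'(t)$. We write
$t=(t-t_0)+t_0$ in the numerator, and integrate the first term by parts.
With
\begin{equation}
y=\frac{z}{(1-z)^2}\,,\qquad
p_\pm=(1-z)(1\pm 2y)\,,\qquad
p_\ep=p_+-\ep(2-\ep)(1-z)\,,
\end{equation}
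so that $p_+=(1+z^2)/(1-z)$, the bare PDF for $z<1$ is
\begin{equation}
\frac{(\mu^2/z)^\ep}{2g(-\ep)}\int_{t_0}^\infty\!\frac{dt}{(t-t_0)^\ep}
\Big\{p_\ep\,{\cal A}(t)
-(1-z)\big[(1-\ep)t_0-2m^2\big]{\cal A}'(t)\Big\}\,.
\end{equation}
The second term is finite, and at $\ep=0$ it is a total derivative. In the
first term we add and subtract the integral of $t^{-1-\ep}\haeff(t)$ over
$t>\mu^2$. The difference is finite, because $\aeff-\haeff$ is power
suppressed at large $t$. For this set of graphs the $\MSb$ subtraction just
removes the poles. Finally, as in ref.~\cite{Frixione}, the contribution at
$z=1$ is fixed by the conservation of fermion number. We obtain, for any $\mu$:
\begin{align}
\Gee(z,\mu^2)\Big|_{1\gamma}&=\frac12\Bigg[p_+\lim_{T\to\infty}
\bigg(\int_{t_0}^T\!\frac{dt}{t}\,\aeff(t)
-\int_{\mu^2}^T\!\frac{dt}{t}\,\haeff(t)\bigg)_{\!\ep=0}
+p_-\,\aeff(t_0)+{\cal C}(z)\Bigg]_+,
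\label{allz}\\
{\cal C}(z)&=\left\{\frac{z^{-\ep}p_\ep}{g(-\ep)}\int_{\mu^2}^\infty
\frac{dt}{t}\Big(\frac{\mu^2}{t}\Big)^{\ep}\,\haeff(t)\right\}_{\ep^0}.
\label{Cdef}
\end{align}
Equation~(\ref{allz}) holds to all orders in $\alpha$. It also holds for any
masses of the fermions in the loops, since these enter only through $\aeff$.
The case of massless loops has been studied for FFs in ref.~\cite{CG}.

\subsection{Determination of the $n^2$ term of $\Gee^{[3]}$}
For the highest power of $n$ and at $\mu=m$ one has $\aeff=a/(1-naP/3)$,
with $P(t)$ the one-loop vacuum polarisation. At $t=t_0$ the latter is an
elementary function of $z$:
\begin{equation}
P=-\tfrac53+4y+(1-2y)\,\blz\,,\qquad
\lz=-\log z\,,\qquad \blz=\frac{1+z}{1-z}\,\lz\,.
\end{equation}
Equation~(\ref{allz}) then gives
\begin{equation}
\Gee^{[k+1]}(z)\Big|_{n^k}=\Big(\frac23\Big)^k
\Big[-p_+J_k+p_-P^k+C_k\Big]_+\,.
\label{nk}
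\end{equation}
Here $J_k$ is the primitive of $P^k$ in $\log t_0$ which, for $z\to 0$, tends
to a polynomial in $\lz$ without a constant term. One has $J_0=-\log y$, and
\begin{align}
J_1&=\tfrac12\lz^2-\left(\tfrac53-\tfrac43y\right)\blz-\tfrac83y\,,\\
J_2&=I-4\zeta_3-\left(\tfrac53-6y^2+\tfrac{16}{3}y^3\right)\lz^2
+\left(\tfrac{25}{9}-\tfrac{62}{9}y+\tfrac{16}{3}y^2\right)\blz
+\tfrac{58}{9}y-\tfrac{16}{3}y^2\,,\\
I&=\tfrac13\lz^3+2\lz^2\log(1-z)-4\lz\Li_2(z)-4\Li_3(z)+4\zeta_3\,,
\end{align}
as can be verified by using $d\log t_0=-d\log y=\sqrt{1+4y}\,d\lz$.
The integral in eq.~(\ref{Cdef}) is that of a polynomial in
$(\mu^2/t)^\ep$, and yields
\begin{equation}
(k+1)\,C_k=\left\{\frac{z^{-\ep}p_\ep}{\ep^{k+1}\phi_1\,g(-\ep)}
\right\}_{\ep^0}-p_+\left(-\tfrac53\right)^{k+1},
\end{equation}
where $1/(\phi_1g(-\ep))=1-\frac53\ep-\frac13\ep^2
+(2\zeta_3-\frac13)\ep^3+\ord(\ep^4)$.

For $k=0$, eq.~(\ref{nk}) is $[-p_+(2\log(1-z)+1)]_+$, the NLO result of
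ref.~\cite{Frixione}. For $k=2$ we obtain the N$^3$LO term
\begin{equation}
\boxed{\;\Gee^{[3]}(z)\Big|_{n^2}=\frac49
\Big[{\cal G}_a-p_+I+{\cal G}_b\Big]_+\;}
\label{n2}
\end{equation}
with
\begin{align}
{\cal G}_a&=p_+\left(\tfrac{1}{18}\lz^3-\tfrac{5}{18}\lz^2-\tfrac19\lz
+\tfrac{14}{3}\zeta_3-\tfrac{377}{162}\right)
-(1-z)\left(\tfrac13\lz^2-\tfrac{13}{9}\lz+\tfrac13\right),
\label{Ga}\\
{\cal G}_b&=(1-z)\Big[
\left(\tfrac83+\tfrac43y-18y^2+\tfrac{100}{3}y^3-\tfrac{64}{3}y^4\right)\lz^2
\nonumber\\*&\qquad\qquad
-\left(\tfrac{55}{9}-\tfrac{68}{3}y+\tfrac{332}{9}y^2
-\tfrac{64}{3}y^3\right)\blz
+\tfrac{353}{54}-\tfrac{481}{27}y+\tfrac{316}{9}y^2-\tfrac{64}{3}y^3\Big].
\label{Gb}
\end{align}
Since $P$ vanishes at $t=0$, the poles of ${\cal G}_b$ at $z=1$ cancel. The
only singularity is the simple pole of ${\cal G}_a$, which reproduces the
$n^2$ term of $d_0$. The plus prescription then fixes the constant at
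large $N$. With the integrals of appendix~\ref{app:sum},
\begin{equation}
h_3\Big|_{n^2}=-\frac{46049}{23328}-\frac{103}{405}\zeta_2
+\frac{319}{162}\zeta_3+\frac{8}{27}\zeta_4=0.2953806\ldots\,.
\label{h3n2}
\end{equation}
This agrees with all of the digits of eq.~(\ref{h3}). Neither {\em F.2} nor
any form factor has been used in this section.

\section{Initial conditions for the fragmentation function\label{sec:FF}}
Both computations carry over to the final state.

For the first one, consider the decay $V\to e^+e^-+S$ with $M_V^2=s$, and
let $x_\pm$ be the energies of the tagged leptons in units of $\sqrt s/2$.
At large $N$, the moments with weight $(x_+x_-)^{N-1}$ factorise as in
eq.~(\ref{fact}), with $D_N$ in place of $\Gamma_N$ (this is the crossing
used in ref.~\cite{SV}). Since $x_++x_-=2-2E_S/\sqrt s$, the weight reduces
again to $\exp(-2NE_S/\sqrt s)$. The form factors are the same as before.
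The current $J$ changes sign, which does not affect eq.~(\ref{W}). Every
term on the r.h.s.~of eq.~(\ref{master}) is thus unchanged, and up to
$\ord(\alpha^3)$
\begin{equation}
D_N\simeq\Gamma_N\,.
\label{DeqG}
\end{equation}

For the second one, let a parton of momentum $r=p+k$ produce an on-shell
electron with $z=\bar n\cdot p/\bar n\cdot r$, and measure $k_T$ relative to
$r$. With $t$ as in eq.~(\ref{tdef}), $r^2-m^2=(t+\lambda^2)/(1-z)$. The
trace therefore follows from eq.~(\ref{ME}) by $z\to 1/z$, under which that
equation is invariant. Normalising to $\bar n\cdot r$ gives a factor $z$,
which cancels the extra $1/z$ of the timelike phase space. Hence, for any
$z$ and to all orders,
\begin{equation}
\Dee(z,\mu^2)\Big|_{1\gamma}=\Gee(z,\mu^2)\Big|_{1\gamma}\,.
\label{DeqG2}
\end{equation}
The complete PDF and FF are not equal, since their evolution kernels differ
already at two loops.

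\section{Summary and conclusions\label{sec:concl}}
We have extended the initial conditions of the electron PDF and FF beyond
the NNLO in two ways. All of the N$^3$LO terms singular at $z\to 1$ are
given in eqs.~(\ref{main})--(\ref{h3}) in Mellin space, and in
eqs.~(\ref{zspace}) and~(\ref{dj}) in $z$ space. The graphs with one dressed
photon are summed for any $z$ in eq.~(\ref{allz}), which yields the complete
$n^2$ term at the N$^3$LO, eq.~(\ref{n2}). By eqs.~(\ref{DeqG})
and~(\ref{DeqG2}), all of these results apply to the FF as well.

For $n=1$ the third-order constant in the exponent is
$h_3a^3\approx 3.7\cdot 10^{-8}$. Once the large-$N$ initial condition is
exponentiated as in eq.~(\ref{main}), its truncation at the NNLO is therefore
very accurate. Equation~(\ref{main}) is also the input needed to construct
the $\Delta$ scheme of ref.~\cite{FS} at the N$^3$LO, in the version which
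retains only the leading power of $N$.

The N$^3$LO initial conditions are not yet complete. The integrable $n^0$
and $n^1$ terms of $\Gee^{[3]}$, and the photon and positron content of the
electron, call for three-loop operator matrix elements with massive external
legs. Our results fix the end-point behaviour that such a calculation must
reproduce.

\appendix
\section{Mellin transforms of the spectral functions\label{app:mellin}}
Let $\langle f\rangle_u=\int_0^{1/4}dx\,x^{u-1}f$, and define
\begin{align}
\chi(u)&=\frac{\Gamma(1+u)^2}{\Gamma(1+2u)}\,,\qquad b(u)=\frac{\chi(u)}{u}\,,\\
\Sigma(u)&=\psi(1+2u)-2\psi(1+u)-\gamma_{\rm E}
=-2\zeta_3u^2+6\zeta_4u^3-14\zeta_5u^4+\ldots\,.
\end{align}
Euler's Beta integral, its derivatives, and $x\,d\lb/dx=-1/\beta$ give
\begin{equation}
\Big\langle\frac1\beta\Big\rangle_u=b\,,\qquad
\langle\beta\rangle_u=\frac{b}{2u+1}\,,\qquad
\langle\lb\rangle_u=\frac bu\,,\qquad
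\Big\langle\frac G\beta\Big\rangle_u=b\left(\Sigma+\frac{3}{2u}\right).
\end{equation}
Furthermore, $x\,d\Phi/dx=-G/\beta+\lb\,(3/2+4x/\beta^2)$, and
$\Phi=\pi^2/2$ at $x=1/4$. An integration by parts leads to
$\langle\Phi\rangle_u=(U+b\Sigma)/u$, where
\begin{equation}
U(u)=4^{-u}\left[\frac{\pi^2}{2}-\tau(u)\right],\qquad
\tau(u)=2\int_0^1\frac{d\beta}{\beta}\,\lb\,(1-\beta^2)^u\,.
\end{equation}
The powers of $x$ in eqs.~(\ref{R02}) and~(\ref{R1}) shift $u$ by integers.
The shifts are undone with the recurrences of $\Gamma$ and $\psi$, and with
$4U(u+1)=U(u)+4\langle\lb\rangle_{u+1}$. We find:
\begin{align}
\tilde R_0&=\frac{3(u+1)\,\chi}{u(2u+1)(2u+3)}\,,
\label{tR0}\\
\tilde R_2&=2\chi\left[\frac{1}{u^2}-\frac{5}{3u}+\frac{4}{5(2u+1)}
+\frac{1}{u+2}+\frac{4}{15(u+3)}\right],\\
\tilde R_1&=\frac{(3u+8)\,U}{2u(u+2)}
+\chi\bigg[\frac{2(3u+2)\,\Sigma}{u^2(u+2)(2u+1)}+\frac{3}{4u}+\frac{2}{u+1}
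\nonumber\\*&\qquad
-\frac{1}{3(u+2)^2}-\frac{7}{36(u+2)}+\frac{8}{3(2u+1)^2}
-\frac{46}{9(2u+1)}\bigg].
\label{tR1}
\end{align}
As a check, $U(1)=1/2$ and $U(2)=1/6$ give $\tilde R_1(1)=41/54$ and
$\tilde R_1(2)=449/3600$. These are the known low-energy moments of the
two-loop vacuum polarisation.

It remains to expand $\tau$. It is equal to
$(\partial_{\nu'}-\partial_\nu)K$ at $\nu=\nu'=u$, where
\begin{align}
K&={\rm PV}\!\int_{-1}^1\frac{dv}{v}\,(1-v)^\nu(1+v)^{\nu'}
\nonumber\\*
&=-\pi\cot\pi\nu'-\frac{\sin\pi(\nu+\nu')}{\sin\pi\nu'}
\int_1^\infty\frac{dv}{v}\,(v-1)^\nu(v+1)^{\nu'}\,.
\end{align}
The second form follows, for small negative $\nu$ and $\nu'$, from the real
and imaginary parts of Cauchy's theorem in the upper half plane. The last
integral equals
$B(-\nu-\nu',1+\nu)\,{}_2F_1(-\nu',-\nu-\nu';1-\nu';-1)$. By using the Euler
representation with the two upper parameters interchanged, and by
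differentiating at fixed $\nu+\nu'$, we obtain
\begin{equation}
\tau(u)=\frac{\pi^2}{\sin^2\pi u}+\chi(u)\left\{-\frac{1}{u^2}
+\int_0^1\frac{dv}{v^{1+u}}\,\log v\,\big[(1+v)^{2u}-1\big]\right\}.
\end{equation}
The Taylor coefficients of the integral are Nielsen polylogarithms at $-1$,
whose values are known~\cite{Kolbig}. Thus
\begin{align}
\tau&=\tfrac{\pi^2}{2}-\tfrac72\zeta_3u
+\left[\tfrac{19}{4}\zeta_4-4S_{2,2}(-1)\right]u^2
-\left[\tfrac{35}{8}\zeta_5+\tfrac12\zeta_2\zeta_3-8S_{2,3}(-1)\right]u^3
+\ldots\,,\\
U&=\tfrac72\zeta_3u+\left(\tfrac12B_4-9\zeta_4\right)u^2
+\left(\tfrac12B_5-\tfrac{31}{8}\zeta_5-\tfrac72\zeta_2\zeta_3\right)u^3
+\ldots\,.
\end{align}
Since $g^2=1+\zeta_2u^2+\ord(u^3)$ and
$g^2\chi=1+\frac43\zeta_3u^3-3\zeta_4u^4+\ord(u^5)$, eq.~(\ref{tR1}) gives
\begin{equation}
g^2\tilde R_1=\frac{3}{4u}+3\zeta_3-\frac58+r_1u+r_2u^2+\ord(u^3)\,,
\end{equation}
with $r_{1,2}$ as in eqs.~(\ref{r1}) and~(\ref{r2}). The expansions of
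$\tilde R_0$ and $\tilde R_2$ are elementary, and eq.~(\ref{Wrho}) follows
from eq.~(\ref{Wres}).

\section{Integrals for the fermion-number sum rule\label{app:sum}}
From eq.~(\ref{n2}), the $n^2$ term of $h_3$ is $-1/18$ times the integral
over $0<z<1$ of ${\cal G}_a-p_+I+{\cal G}_b$, with the pole at $z=1$
subtracted. The first two terms give
\begin{align}
\int_0^1\!dz\left[{\cal G}_a
-\frac{2}{1-z}\left(\tfrac{14}{3}\zeta_3-\tfrac{377}{162}\right)\right]
&=\tfrac{1829}{432}-\tfrac29\zeta_2-\tfrac{73}{9}\zeta_3+\tfrac23\zeta_4\,,
\label{int1}\\
\int_0^1\!dz\,p_+I&=\tfrac{33}{8}-6\zeta_3+6\zeta_4\,,
\label{int2}
\end{align}
where in eq.~(\ref{int2}) we have integrated by parts, with
$dI/d\lz=\lz\blz$. The terms of eq.~(\ref{Gb}) without powers of $y$
integrate to $8/27$. The others can be expanded as
$\sum_{j\ge2}z^{j-1}(q_2\lz^2+q_1\lz+q_0)$, with
\begin{align}
q_2&=-\tfrac{4}{135}j^6+\tfrac{4}{15}j^5+\tfrac{35}{54}j^4-\tfrac{71}{9}j^3
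+\tfrac{1903}{270}j^2+\tfrac{808}{45}j-\tfrac{50}{3}\,,\nonumber\\*
q_1&=\tfrac{16}{45}j^5-\tfrac83j^4-\tfrac{140}{27}j^3+\tfrac{142}{3}j^2
-\tfrac{4238}{135}j-\tfrac{280}{9}\,,\nonumber\\*
q_0&=-\tfrac89j^4+\tfrac{16}{3}j^3+\tfrac{70}{9}j^2-\tfrac{142}{3}j
+\tfrac{467}{27}\,.
\end{align}
We multiply the integrand by $\lz^\delta$. For large $\delta$ the series can
be integrated term by term, and a monomial $j^i\lz^k$ gives
$\Gamma(k+1+\delta)\,[\zeta(k+1+\delta-i)-1]$. The total is analytic down to
$\delta=0$, because ${\cal G}_b$ is regular at $z=1$. In that limit
\begin{equation}
\int_0^1dz\,{\cal G}_b=\tfrac{11477}{324}+\tfrac{24}{5}\zeta_2
-\tfrac{100}{3}\zeta_3\,.
\label{int3}
\end{equation}
Equations~(\ref{int1}), (\ref{int2}) and~(\ref{int3}) combine to give
eq.~(\ref{h3n2}).

\end{document}
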